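\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[MHD flows with three transitions]{Smooth steady MHD flows with three transitions in de Laval nozzles and rotating stellar winds}
\author{Claude}
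\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfectly conducting gas that accelerates along its magnetic field from low speed to supersonic and super-Alfv\'enic speed passes the cusp, Alfv\'en and sonic speeds. The steady MHD equations change type at each of them. We prove existence and local uniqueness of smooth flows through all three transitions for two classical boundary value problems. The first is the flow in a slender plane de Laval nozzle whose relative change of width is of order one. The second is the three-dimensional wind of a slowly rotating magnetized star, without symmetry, for which we also derive the Weber--Davis torque law. The transition surfaces are free, and the ratio of magnetic flux to mass flux on each streamline is determined by the solution. The proofs treat the gas pressure and the magnetic pressure as independent unknowns. This gives a symmetric system which does not degenerate at the cusp speed and which is positive because the flow accelerates.
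\end{abstract}

\keywords{steady MHD, aligned fields, trans-Alfv\'enic flow, de Laval nozzle, stellar wind, mixed type, symmetric positive system}
\subjclass[2020]{35M32, 35Q35, 76H05, 76W05, 85A30}
\maketitle

\section{Introduction}

In a frame rotating with constant angular velocity $\bOm$, and under a potential $\Phi$, a steady flow of a perfectly conducting polytropic gas satisfies
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\bu)=0,\qquad \bu\cdot\nabla S=0,\\
\rho(\bu\cdot\nabla\bu+2\bOm\times\bu+\nabla\Phi)+\nabla P=\bh\cdot\nabla\bh,\\
\curl(\bu\times\bh)=0,\qquad \dv\bh=0.
\end{cases}
\end{equation}
Here $\rho,\bu,\bh,S$ are the density, velocity, magnetic field and entropy. We put $q=|\bu|$ and $H=|\bh|$. The gas pressure is $p=S\rho^\gamma$ with $\gamma>1$, the magnetic pressure is $\varpi=H^2/2$, and $P=p+\varpi$. The sound speed, the Bernoulli function, and the Mach and Alfv\'en numbers are given by
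\[
c^2=\frac{\gamma p}{\rho},\qquad B=\frac{q^2}2+\frac{c^2}{\gamma-1}+\Phi,\qquad M=\frac qc,\qquad A=\frac{\sqrt\rho\,q}{H}.
\]

The fields are \emph{aligned} if $\bh=\kappa\rho\bu$ for a scalar function $\kappa$. Then $S$, $B$ and $\kappa$ are constant on streamlines. In the plane, the two remaining equations are elliptic or hyperbolic according as
\begin{equation}\label{type}
(M^2+A^2-1)(A^2-1)(M^2-1)
\end{equation}
is negative or positive; see \cite[Section 2]{WY}. An accelerating flow therefore meets the \emph{cusp} transition $M^2+A^2=1$, and then, in either order, the \emph{Alfv\'en} transition $A=1$ and the \emph{sonic} transition $M=1$. This picture goes back to Grad \cite{Grad} and Chu \cite{Chu}. The purpose of this paper is to show that such flows exist in prescribed domains, and to identify boundary data that determine them.

We first take $\bOm=0$, $\Phi=0$ and consider plane flows in the nozzle
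\[
N_\eps=\{0<x_1<L,\ \eps f_0(x_1)<x_2<\eps f_1(x_1)\}.
\]
The functions $f_0,f_1\in C^\infty([0,L])$ are constant on an entrance section $[0,x_0]$. The width $R=f_1-f_0>0$ has a throat at $x_s$, where $0<x_0<x_s<L$:
\begin{equation}\label{laval}
R'<0\ \text{ on }(x_0,x_s),\qquad R'>0\ \text{ on }(x_s,L],\qquad R''(x_s)>0.
\end{equation}
Fix positive constants $\bar S,\bar B,F$. The quasi-one-dimensional flow $(\bar\rho,\bar q,\bar H)(x_1)$ is defined by
\[
S=\bar S,\qquad B=\bar B,\qquad \bar\rho\bar qR=J,\qquad \bar HR=F.
\]
The constant $J$ is chosen so that $\bar M(x_s)=1$, and we take the subsonic branch before the throat and the supersonic branch after it. Since $\rho q$ has a nondegenerate maximum at the sonic speed, $\bar q$ is smooth and $\bar q'>0$ on $(x_0,L]$. On this interval $\bar\rho'<0$, and $\bar M^2$ and $\bar A^2=J^2/(F^2\bar\rho)$ have positive derivatives. All three transitions occur inside the nozzle exactly when
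\begin{equation}\label{three}
\bar M^2(0)+\bar A^2(0)<1<\bar A^2(L).
\end{equation}
The cusp and Alfv\'en points are then denoted by $x_c$ and $x_A$, so that $x_0<x_c<\min(x_A,x_s)$. The quasi-one-dimensional flow does not solve \eqref{mhd}.

\begin{problem}[Nozzle problem]\label{P1}
Given functions $S_0,B_0$ on $[0,1]$, find a plane solution of \eqref{mhd} on $\overline{N_\eps}$ with $\rho,u_1,h_1>0$ and the following properties.
\begin{enumerate}
\item The fields $\bu$ and $\bh$ are tangent to both walls.
\item At the entrance $x_1=0$,
\[
u_2=0,\qquad \int_{\eps f_0}^{\eps f_1}h_1\,dx_2=\eps F,\qquad (S,B)=(S_0,B_0)(y),
\]
where $y=(\eps F)^{-1}\int_{\eps f_0}^{x_2}h_1\,dx_2$ is the normalized magnetic flux.
\end{enumerate}
Nothing is prescribed at the exit.
\end{problem}

In the second problem gravity takes the place of the throat. Let $r=|x|$, $\be=x/r$, and
\[
\mathcal D=\{x\in\mathbb R^3:r_0<r<r_1\},\qquad \bOm=\Omega\be_3,\qquad \Phi=-\frac{\mathfrak g}r-\frac12|\bOm\times x|^2,\qquad \mathfrak g>0.
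\]
A \emph{magnetized Parker wind} is a smooth radial solution for $\Omega=0$ with
\begin{equation}\label{parker}
\bu=\bar q(r)\be,\quad \bh=\frac F{r^2}\be,\quad \bar\rho\bar qr^2=J,\quad S=\bar S,\quad B=\bar B,\quad \bar q'>0\ \text{ on }[r_0,r_1],
\end{equation}
where $F,J>0$. We assume that it makes all three transitions:
\begin{equation}\label{threew}
\bar M^2(r_0)+\bar A^2(r_0)<1,\qquad \bar M(r_1)>1,\qquad \bar A(r_1)>1.
\end{equation}
Its Alfv\'en radius is denoted by $r_A$. Such winds exist for $1<\gamma<3/2$ and every field strength; see Remark \ref{rem:parker}.

\begin{problem}[Wind problem]\label{P2}
Given $\Omega$ and functions $h_0,S_0,B_0$ on the sphere, find a solution of \eqref{mhd} on $\overline{\mathcal D}$ with $\rho$, $\bu\cdot\be$, $\bh\cdot\be>0$ such that
\[
(\bu\times\bh)\times\be=0,\qquad \bh\cdot\be=h_0,\qquad S=S_0,\qquad B=B_0\qquad\text{on }r=r_0.
\]
Nothing is prescribed on $r=r_1$.
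\end{problem}

The first condition says that the star is a perfect conductor at rest in the rotating frame. Neither problem assumes aligned fields, and neither prescribes the mass flux.

We recall the related work. For a gas without magnetic field there is only the sonic transition. Kuz'min \cite{Kuzmin} developed an energy method for perturbations of accelerating transonic potential flows. Wang and Xin \cite{WangXin} constructed irrotational flows of Meyer type in a class of plane de Laval nozzles. Weng and Xin obtained accelerating flows with vorticity for a quasi-two-dimensional model \cite{WX1}, and irrotational and Beltrami flows in cylinders under an external force \cite{WX2}. Bae, Duan and Xie \cite{BDX} treated the Euler--Poisson system. The linearized equations in \cite{WX1,WX2,BDX} have one degeneracy, of Keldysh type. A degeneracy of Tricomi type occurs in the circulatory flows of Weng, Xin and Yuan \cite{WXY}.

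For MHD with aligned fields, Weng and Yang \cite{WY} constructed transonic shocks in almost flat nozzles, following the approach of Fang and Xin \cite{FX}. Their flows satisfy $A>1$ throughout, so only the last factor in \eqref{type} changes sign. Their discussion of the three transitions, and of the need for different boundary conditions when $A<1$, is the starting point of this paper.

The wind problem was posed by Parker \cite{Parker}, Weber and Davis \cite{WD}, and Mestel \cite{Mestel}. Under axial symmetry it reduces to a Grad--Shafranov equation of mixed type \cite{HO}. Solutions have been computed numerically \cite{Sakurai,KG} and by formal expansions, and the number of boundary conditions has been predicted by counting waves and critical surfaces \cite{Bog97,Beskin}. As Beskin \cite{Beskin} stresses, the obstacle to a construction is that regularity conditions must be imposed on surfaces whose position is unknown. To our knowledge, no existence theorem was available for a multidimensional boundary value problem with all three transitions.

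The difficulty can be seen by a formal count. Suppose that $S,B,\kappa$ are prescribed at the entrance, as they are in the super-Alfv\'enic case. The equation for the stream function has Keldysh degeneracies at the Alfv\'en and sonic lines. Smoothness across these two lines already determines the flow between them, and hence in both hyperbolic regions. The elliptic region at the entrance then receives Cauchy data on the cusp line, which is an ill-posed problem. One of the transported quantities must therefore be released, and it has to be found from conditions downstream.

We do this by using $p$, $\varpi$ and the flow direction as unknowns, and recovering $\kappa$ only at the end. This is a variant of the formulation of plane Euler flows by pressure and flow angle \cite{Serre,FX}. Its version with the total pressure, mentioned in \cite{WY}, is singular at the cusp speed. With the two pressures kept separate, the system is symmetric and regular. The coefficient of the streamwise derivative is a diagonal matrix whose entries change sign at $M=1$ and $A=1$, both times from negative to positive. This is the favorable direction in Friedrichs' theory \cite{Fr}, so the energy estimates pass through the transitions without locating them. The use of acceleration as the source of positivity is familiar from \cite{Kuzmin,WX1}.

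For the wind, this structure gives a symmetric positive system directly. The nozzle needs more: positivity is only partial in the elliptic regions, the walls are characteristic, and all bounds must be uniform in $\eps$. We complete the energy estimate by an elliptic one that gains a factor $\eps$. Pointwise bounds come from a singular ordinary differential equation along each streamline.

Section \ref{sec2} derives the symmetric form and states the results. Section \ref{sec3} solves the linearized nozzle problem, and Section \ref{sec4} the nonlinear one. The wind is constructed in Section \ref{sec5}.

\section{Reformulation as a symmetric system and main results}\label{sec2}

\subsection{The symmetric form}
Write $\tau=\bu/q$, $D=\tau\cdot\nabla$, $\Pi=I-\tau\otimes\tau$, and
\[
\alpha=\frac{M^2-1}{\rho q^2},\qquad \beta=\rho q^2-H^2=H^2(A^2-1).
\]
We regard $\rho$, $q$, $H$, $\alpha$, $\beta$ as smooth functions of $(p,\varpi,S,B)$ and $\Phi$.

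\begin{lemma}\label{lem:sym}
Every $C^1$ solution of Problem \ref{P1} or Problem \ref{P2} satisfies $\bh=H\tau$. For $C^1$ states with $\bh=H\tau$ and $\rho,p,q,H>0$, the system \eqref{mhd} is equivalent to
\begin{equation}\label{sym}
\begin{cases}
\alpha Dp+\dv\tau=q^{-2}D\Phi,\\
H^{-2}D\varpi+\dv\tau=0,\\
\beta D\tau+\Pi\nabla(p+\varpi)=-\rho\,\Pi\nabla\Phi-2\rho q\,\bOm\times\tau,\\
DS=DB=0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In the nozzle, $u_1h_2-u_2h_1$ is constant and vanishes on the walls. In the shell, $\bu\times\bh=\nabla\psi$, where $\psi$ is constant on $r=r_0$ and along streamlines. Every streamline starts on $r=r_0$, so $\psi$ is constant. In both cases the sign conditions give $\bh=H\tau$.

For aligned fields the induction equation holds trivially, and
\[
\rho\bu\cdot\nabla\bu-\bh\cdot\nabla\bh=\beta D\tau+(\rho qDq-D\varpi)\tau .
\]
The part of the momentum equation orthogonal to $\tau$ is thus the third line of \eqref{sym}. The part along $\tau$ is $\rho qDq+Dp+\rho D\Phi=0$, which is equivalent to $DB=0$ when $DS=0$. If $DS=DB=0$, then
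\begin{equation}\label{logm}
D\log(\rho q)=\alpha Dp-q^{-2}D\Phi .
\end{equation}
Hence the first two lines of \eqref{sym} say that $\dv(\rho q\tau)=0$ and $\dv(H\tau)=0$.
\end{proof}

\subsection{Lagrangian coordinates in the nozzle}
Let $\tau=(\cos\theta,\sin\theta)$, $t=\tan\theta$ and $D^\perp=-\sin\theta\,\p_{x_1}+\cos\theta\,\p_{x_2}$, so that $\dv\tau=D^\perp\theta$. We use the coordinates $x=x_1$ and $y\in[0,1]$, where $\eps F\,dy=h_1dx_2-h_2dx_1$ and $y=0$ on the lower wall. Then
\[
D=\cos\theta\,\p_x,\qquad D^\perp=-\sin\theta\,\p_x+\frac H{\eps F}\p_y,\qquad (S,B)=(S_0,B_0)(y),
\]
and the first three lines of \eqref{sym} become
\begin{equation}\label{lag}
\begin{cases}
\frac FH\big(\frac{\alpha}{\cos\theta}\,p_x-\sin\theta\,t_x\big)+\eps^{-1}t_y=0,\\[2pt]
\frac FH\big(\frac{1}{H^2\cos\theta}\,\varpi_x-\sin\theta\,t_x\big)+\eps^{-1}t_y=0,\\[2pt]
\frac FH\big(\beta\cos^3\theta\,t_x-\sin\theta\,P_x\big)+\eps^{-1}P_y=0.
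\end{cases}
\end{equation}
Write the streamlines as $x_2=\eps(f_0+R\sigma(x,y))$ and put $v=\eps R\sigma_x$. Then
\begin{equation}\label{tsig}
t=v+\eps(f_0'+R'\sigma),\qquad \sigma=\int_0^yw\,dy,\qquad w:=\frac F{RH\cos\theta},
\end{equation}
and consequently
\begin{equation}\label{subs}
t_x=T:=v_x+\frac{R'}Rv+\eps(f_0''+R''\sigma),\qquad \eps^{-1}t_y=\eps^{-1}v_y+R'w.
\end{equation}
Introduce
\[
\xi=\int_0^x\frac{dx}R\in[0,\ell],\qquad Z=\big(R^2(p-\bar p),\,R^2(\varpi-\bar\varpi),\,v\big),
\]
and collect the small parameters in $\omega=(\eps,\eps\sigma,S_0-\bar S,B_0-\bar B)$. The images of $x_0,x_c,x_A,x_s$ are denoted by $\xi_0,\xi_c,\xi_A,\xi_s$. Substitute \eqref{subs} into \eqref{lag} and multiply the third equation by $R^2$. This gives
\begin{equation}\label{NL}
K(\xi,Z,\omega)Z_\xi+\eps^{-1}EZ_y+b(\xi,Z,\omega)=0\quad\text{in }Q=(0,\ell)\times(0,1),
\end{equation}
where
\[
K=\frac F{RH}\begin{pmatrix}\frac{\alpha}{R^2\cos\theta}&0&-\sin\theta\\ 0&\frac1{R^2H^2\cos\theta}&-\sin\theta\\ -\sin\theta&-\sin\theta&R^2\beta\cos^3\theta\end{pmatrix},
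\qquad E=\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}.
\]
The functions $K$, $b$ and $w$ are smooth in $(\xi,Z,\omega)$ near $Z=0$, $\omega=0$, and depend on $\eps$ only through $\omega$. For $\xi\le\xi_0$ we have $b=0$, and $K$ depends only on $(Z,S_0,B_0)$.

Let $\av\cdot$ denote the mean over $y\in(0,1)$. The boundary conditions are
\begin{equation}\label{BC}
Z_3=0\ \text{ on }\{y=0\}\cup\{y=1\}\cup\{\xi=0\},\qquad \av{Z_2(0,\cdot)}=g(Z),
\end{equation}
where
\[
g(Z)=\big\langle Z_2+F^2\big((1+2Z_2/F^2)^{-1/2}-1\big)\big\rangle\big|_{\xi=0}.
\]
The last condition in \eqref{BC} says that $\sigma(0,1)=1$. The integrand in $g$ is $O(Z_2^2)$.

\begin{lemma}\label{lem:lin}
We have $K(\xi,0,0)=\bar K:=\diag(a_1,a_2,a_3)$, where
\[
a_1=\frac{\bar\rho(\bar M^2-1)}{J^2},\qquad a_2=\frac1{F^2},\qquad a_3=F^2(\bar A^2-1).
\]
Moreover $b(\xi,0,0)=0$ and $\p_Zb(\xi,0,0)=\p_\xi\bar K$.
\end{lemma}

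\begin{proof}
The formula for $\bar K$ is immediate. Set $\omega=0$. By \eqref{logm}, and up to terms quadratic in $(Z,Z_x)$, the first two rows of \eqref{NL} are
\[
Rw\,\p_x\log(R\rho q)+\eps^{-1}v_y,\qquad Rw\,\p_x\log(RH)+\eps^{-1}v_y .
\]
At $Z=0$ the logarithms are constant and $w=1$. So these rows linearize to $\p_\xi(a_iZ_i)+\eps^{-1}v_y$, $i=1,2$. The third row vanishes at $Z=0$ and linearizes to
\[
R^3\big(\bar\beta v_x+\bar\beta R'v/R-\bar P_xv\big)+\eps^{-1}(Z_1+Z_2)_y .
\]
Since $(R\bar\beta)_x=J\bar q_x-F\bar H_x=-R\bar P_x$, its first term equals $R\,\p_x(R^2\bar\beta v)=\p_\xi(a_3v)$.
\end{proof}

The cusp transition appears only through the sum
\[
d:=a_1+a_2=\bar\rho J^{-2}(\bar M^2+\bar A^2-1).
\]

\subsection{Main results}
For a flow in $N_\eps$, set
\[
\mathfrak d=\sup_{N_\eps}\big(|(p-\bar p,H-\bar H,\theta)|+|D(p-\bar p,H-\bar H,\theta)|\big).
\]

\begin{theorem}\label{T1}
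Assume \eqref{laval} and \eqref{three}, and let $k\ge1$ be an integer. There are positive constants $\eps_*,\delta_*,C$, depending only on $k,f_0,f_1,\gamma,\bar S,\bar B,F$, with the following property. Let $\eps>0$ and $S_0,B_0\in C^\infty([0,1])$ satisfy
\[
\eps+\delta\le\eps_*,\qquad \delta:=\|(S_0-\bar S,B_0-\bar B)\|_{L^\infty}.
\]
\begin{enumerate}
\item Problem \ref{P1} has a solution in $C^k(\overline{N_\eps})$ with $\mathfrak d\le C(\eps+\delta)$. It is the only $C^1$ solution with $\mathfrak d\le\delta_*$.
\item The sets $\{M^2+A^2=1\}$, $\{A=1\}$ and $\{M=1\}$ are $C^k$ curves joining the walls. They lie within $C(\eps+\delta)$ of $x_1=x_c$, $x_A$, $x_s$ respectively. Every streamline crosses each of them exactly once, transversally.
\item If $S_0$ and $B_0$ are constant, then $\kappa=H/(\rho q)$ satisfies
\begin{equation}\label{kappa}
D^\perp\log\kappa=M^2D\theta\qquad\text{on }\{M^2+A^2=1\}.
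\end{equation}
In this case $\kappa$ is not constant if $f_0''(x_c)\ne0$ or $f_1''(x_c)\ne0$.
\end{enumerate}
\end{theorem}

For a wind, put $\mathbf k=\be_3\times x$. The rate at which the star loses angular momentum is
\[
\mathcal T=\int_{|x|=r}\Big(\rho\,(\bu\cdot\mathbf k+\Omega|\mathbf k|^2)\,\bu\cdot\be-(\bh\cdot\mathbf k)\,\bh\cdot\be\Big).
\]

\begin{theorem}\label{T2}
Fix a magnetized Parker wind satisfying \eqref{threew}, and an integer $m\ge3$. There are positive constants $\eps_*,\delta_*,C$ such that the following holds whenever
\[
\delta:=|\Omega|+\|(h_0-Fr_0^{-2},S_0-\bar S,B_0-\bar B)\|_{H^{m+1}(\mathbb S^2)}\le\eps_*.
\]
\begin{enumerate}
\item Problem \ref{P2} has a solution within $C\delta$ of the Parker wind in $H^m(\mathcal D)$. It is the only solution within $\delta_*$ of the Parker wind in $C^1(\overline{\mathcal D})$.
\item The sets $\{M^2+A^2=1\}$, $\{A=1\}$ and $\{M=1\}$ are $C^{m-2}$ graphs over $\mathbb S^2$. Every streamline crosses each of them exactly once, transversally.
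\item The quantity $\mathcal T$ does not depend on $r$. With the mass loss rate $\dot{\mathcal M}=4\pi J$,
\[
\Big|\mathcal T-\frac23\dot{\mathcal M}\,r_A^2\,\Omega\Big|\le C\delta^2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In both theorems the Alfv\'en point may precede, follow or coincide with the sonic point. In Theorem \ref{T1} no symmetry or analyticity of the walls is needed. The data need to be small only in $L^\infty$, and satisfy no compatibility conditions at the corners. Part (3) shows that the classical class of flows with constant $S,B,\kappa$ is too small for a general nozzle.
\end{remark}

\begin{remark}
Part (3) of Theorem \ref{T2} is the torque law of \cite{WD}. As in \cite{Bog99}, the net magnetic flux can be removed by reversing $\bh$ in a flux tube with regular boundary that carries half of the flux. This gives a weak solution with a current sheet, the split monopole.
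\end{remark}

\begin{remark}
Both results are perturbative. The nozzle is slender, the rotation is slow, the shell is bounded, and uniqueness is local. Three-dimensional nozzles with walls are not treated.
\end{remark}

\subsection{A solvability lemma}
Let $\cL=\sum K^i\p_i+K^0$ have smooth coefficients on a compact interval or on $\overline{\mathcal D}$, with $K^i$ symmetric for $i\ge1$. Assume that the boundary matrix $\sum n_iK^i$, with $n$ the outer normal, is invertible. Consider the boundary condition $Z\in\mathcal N$, where $\mathcal N$ is a smooth family of maximal subspaces on which this matrix is nonnegative. We use the following classical result \cite{Fr,LP,Tar,Rauch}: \emph{for each integer $m\ge1$ and all sufficiently large $\Lambda$, the problem $(\cL+\Lambda)Z=f$, $Z\in\mathcal N$ on the boundary, has a unique solution in $H^m$ for every $f\in H^m$.}

\begin{lemma}\label{lem:solv}
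Suppose that for every $\Lambda_*>0$ there is $C$ such that $\|Z\|_{H^m}\le C\|(\cL+\Lambda)Z\|_{H^m}$ for $0\le\Lambda\le\Lambda_*$ and all $Z\in H^{m+1}$ satisfying the boundary condition. Then $\cL$ is an isomorphism onto $H^m$ from the space
\[
\mathcal X=\{Z\in H^m:\ \cL Z\in H^m,\ Z\in\mathcal N\text{ on the boundary}\}
\]
with the graph norm.
\end{lemma}

\begin{proof}
Take $\Lambda_*$ so large that the quoted result applies with $m$ and $m+1$. Then $\cL+\Lambda_*:\mathcal X\to H^m$ is an isomorphism. The preimages of smooth functions lie in $H^{m+1}$ and are dense in $\mathcal X$. Hence the assumed estimate holds on $\mathcal X$, and the method of continuity in $\Lambda$ applies.
\end{proof}

\section{The linearized problem in the nozzle}\label{sec3}

In this section a prime denotes $\p_\xi$, $\|\cdot\|$ is the norm of $L^2(Q)$, and $|Z|_0=\|Z(0,\cdot)\|_{L^2(0,1)}$. Fix $m\ge4$ and set
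\[
\|Z\|_*=\|Z\|_{L^2_yH^m_\xi}+\|Z\|_{L^\infty_yH^{m-2}_\xi}.
\]
This norm controls $Z$ and $Z_\xi$ in $L^\infty(Q)$. The one-dimensional Moser inequalities, applied for each $y$, give the usual product and composition estimates for $\|\cdot\|_*$. They also give
\begin{equation}\label{moser}
\|aZ_\xi\|_{L^2_yH^{m-1}_\xi}+\sum_{j\le m}\|[\p_\xi^j,a]Z_\xi\|\le C\|a\|_*\|Z\|_*.
\end{equation}

Let $\mathsf I=\diag(1,1,-1)$. We call a vector $Z$ \emph{even} if its extension by $Z(-\xi)=\mathsf IZ(\xi)$ lies in $L^2_yH^m(-\ell,\ell)$. Even matrices are defined in the same way, with $K(-\xi)=\mathsf IK(\xi)\mathsf I$. A matrix $K=\bar K+K^\sharp$ on $Q$ is \emph{$\nu$-admissible} if it is symmetric and even, and
\[
K_{12}=0,\qquad K_{13}=K_{23},\qquad \|K^\sharp\|_*\le\nu.
\]
For such a matrix, set
\begin{gather*}
\cL Z=KZ_\xi+\eps^{-1}EZ_y+\bar K'Z,\qquad \cL_j=\cL+j\bar K',\\
\cH=\{Z:\ Z,\,Z_\xi,\,(EZ)_y\in L^2(Q),\ Z_3=0\text{ for }y=0,1\}.
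\end{gather*}

\begin{proposition}\label{prop:lin}
There are $\nu,\eps_1,C>0$ such that the following holds for $0<\eps\le\eps_1$ and all $\nu$-admissible $K$.
\begin{enumerate}
\item If $Z\in\cH$ and $Z_3(0,\cdot)=0$, then $\|Z\|+|Z|_0\le C\big(\|\cL Z\|+|\av{Z_2(0,\cdot)}|\big)$.
\item Let $g\in\mathbb R$, and let $f$ vanish near $\xi=0$ and satisfy $\|f\|_*<\infty$. There is a unique even $Z\in\cH$ with $\cL Z=f$ and $\av{Z_2(0,\cdot)}=g$. It satisfies $\|Z\|_*\le C(\|f\|_*+|g|)$.
\end{enumerate}
\end{proposition}

We prove the estimates together with their Galerkin versions. Let $\Pi_N$ be the orthogonal projection in $L^2(0,1)^3$ onto the vectors whose first two components are spanned by $\cos n\pi y$, $0\le n\le N$, and whose third is spanned by $\sin n\pi y$, $1\le n\le N$. Its range is invariant under $\bar K$, $\bar K'$ and $E\p_y$. Put $\Pi_\infty=I$ and $\cH_N=\{Z\in\cH:\Pi_NZ=Z\}$. Below, $\nu$ is small, $1\le N\le\infty$ and $0\le j\le m+2$. Constants are independent of $N$, $\eps$, $\nu$ and $K$ unless stated otherwise.

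\subsection{The basic estimates}
Let $\xi_-=\min(\xi_A,\xi_s)$ and $\xi_+=\max(\xi_A,\xi_s)$. The elliptic set is
\[
I_e=\{a_1a_3d<0\}=[0,\xi_c)\cup(\xi_-,\xi_+).
\]

\begin{lemma}\label{lem:weight}
There are $\lambda,\zeta\in C^\infty([0,\ell])$, with $\operatorname{supp}\zeta\subset I_e$ and $\zeta=1$ near $0$, and constants $c_0,C>0$ such that
\begin{equation}\label{weight}
z\cdot(\bar K'-\lambda\bar K)z+C\zeta^2|Ez|^2\ge c_0|z|^2\qquad\text{on }[0,\ell],\ z\in\mathbb R^3.
\end{equation}
In particular, $d'-\lambda d>0$ on $[0,\ell]$.
\end{lemma}

\begin{proof}
We first choose $\lambda$ at a single point. On $[\xi_c,\xi_-]$ we have $\bar\rho'<0$, $\bar M'>0$ and $\bar M\le1$, so $a_1'>0$. Also $a_3'>0$ there, and $a_2$ is a positive constant. Thus $\bar K'-\lambda\bar K>0$ for small negative $\lambda$.

On $[\xi_+,\ell]$ each $a_i$ is nonnegative, and $a_i'>0$ where $a_i=0$. Thus $\bar K'-\lambda\bar K>0$ for large negative $\lambda$.

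At a point of $I_e$ we have $d\ne0$, and we choose $\lambda$ with $d'-\lambda d>0$. Then $\bar K'-\lambda\bar K$ is positive on $\ker E=\mathbb R(1,-1,0)$. It becomes positive definite after a large multiple of $E^2$ is added.

Each choice remains valid in a neighborhood of the point, which in the last case we take relatively compact in $I_e$. The inequalities are affine in $\lambda$ and in the multiple of $E^2$, so a partition of unity gives \eqref{weight}. The last assertion is the case $z=(1,-1,0)$.
\end{proof}

Put $G_j=\exp\big((2j+1)\int_0^\xi\lambda\big)$. For $W\in\cH$ we have $\int_0^1W\cdot EW_y\,dy=0$, and therefore
\[
2\int_QG_jW\cdot\cL_jW=\int_QG_jW\cdot\big((2j+1)(\bar K'-\lambda\bar K)+O(\nu)\big)W+\Big[G_j\av{W\cdot KW}\Big]_{\xi=0}^{\xi=\ell}.
\]
Since $K>0$ at $\xi=\ell$, there is $c_1>0$ such that
\begin{equation}\label{en0}
2\int_QG_jW\cdot\cL_jW\ge c_1\|W\|^2-C\|\zeta EW\|^2-\av{W\cdot KW}\big|_{\xi=0}.
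\end{equation}
Because $d(0)<0$, the form $-\bar K(0)$ is positive on $\ker E$. After decreasing $c_1$, we thus have $-z\cdot Kz\ge c_1|z|^2-C|Ez|^2$ at $\xi=0$. It follows that
\begin{equation}\label{en}
\|W\|+|W|_0\le C\big(\|\Pi_N\cL_jW\|+\|\zeta EW\|+|EW|_0\big),\qquad W\in\cH_N.
\end{equation}
The last two terms are controlled by ellipticity.

\begin{lemma}\label{lem:ell}
Let $W\in\cH_N$, and suppose that $W_3=0$ on $\xi=0$ or that $W_1+W_2=0$ on $\xi=0$. Then
\[
\|\zeta W_\xi\|+\eps^{-1}\|\zeta EW_y\|\le C\big(\|\Pi_N\cL_jW\|+\|W\|\big).
\]
\end{lemma}

\begin{proof}
Put $\varphi=W_1+W_2$, $v=W_3$ and $Y=\bar KW_\xi+\eps^{-1}EW_y$. On $I_e$,
\[
\varphi_\xi+\eps^{-1}a_0v_y=Y_0:=\frac{Y_1}{a_1}+\frac{Y_2}{a_2},\qquad a_3v_\xi+\eps^{-1}\varphi_y=Y_3,
\]
where $a_0=d/(a_1a_2)$. Since $a_0a_3<0$ there,
\[
\frac{Y_0^2}{|a_0|}+\frac{Y_3^2}{|a_3|}\ge\frac1{\eps^2}\Big(|a_0|v_y^2+\frac{\varphi_y^2}{|a_3|}\Big)+\frac{2\operatorname{sgn}a_0}\eps(\varphi_\xi v_y-v_\xi\varphi_y).
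\]
On each component of $I_e\times(0,1)$ the sign of $a_0$ is constant, and
\[
\int\zeta^2(\varphi_\xi v_y-v_\xi\varphi_y)=2\int\zeta\zeta'v\varphi_y .
\]
To justify this for $H^1$ functions, extend across $\xi=0$, oddly for the function that vanishes there and evenly for the other. Then use density and $v=0$ for $y=0,1$.

Cauchy's inequality now gives $\eps^{-1}\|\zeta EW_y\|\le C(\|\zeta Y\|+\|W\|)$. The same bound holds for $\|\zeta W_\xi\|$, because $\bar K$ is invertible on $\operatorname{supp}\zeta$. Finally,
\[
Y=\Pi_N\cL_jW-(j+1)\bar K'W-\Pi_NK^\sharp W_\xi,
\]
and the last term contributes at most $C\nu\|\zeta W_\xi\|$, which is absorbed.
\end{proof}

We shall use the trace inequality
\begin{equation}\label{trace}
|U|_0^2\le2\|\zeta U\|\,\|(\zeta U)_\xi\|.
\end{equation}
The next lemma contains part (1) of Proposition \ref{prop:lin}.

\begin{lemma}\label{lem:L2}
If $\nu$ and $\eps$ are small, then every $Z\in\cH_N$ with $Z_3(0,\cdot)=0$ satisfies
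\[
\|Z\|+|Z|_0\le C\big(\|\Pi_N\cL Z\|+|\av{Z_2(0,\cdot)}|\big).
\]
\end{lemma}

\begin{proof}
Put $f=\Pi_N\cL Z$, $g=\av{Z_2(0,\cdot)}$, $\varphi=Z_1+Z_2$ and $U=(Z_3,\varphi-\av\varphi)$. Poincar\'e's inequality in $y$, Lemma \ref{lem:ell} and \eqref{trace} give
\begin{equation}\label{fluct}
\|\zeta U\|+|U|_0\le C\eps^{1/2}(\|f\|+\|Z\|).
\end{equation}

To estimate $\av\varphi$, let $\mu_i=\av{(KZ)_i}$ for $i=1,2$. Averaging the first two equations in $y$ gives $\mu_i'=\av{f_i}+\av{(K^\sharp_\xi Z)_i}$. So the oscillation of $\mu_i$ on $[0,\ell]$ is at most $C(\|f\|+\nu\|Z\|)$. At the entrance, $|\mu_2(0)|\le C(|g|+\nu|Z|_0)$. Since $a_1(\xi_s)=0$, we have $|\mu_1(\xi)|\le C\nu\|Z(\xi,\cdot)\|_{L^2}$ for $|\xi-\xi_s|\le\nu$. The mean of $|\mu_1|$ over this interval is therefore at most $C\nu^{1/2}\|Z\|$. Altogether,
\[
\sup|\mu_1|+\sup|\mu_2|\le C\big(\|f\|+|g|+\nu^{1/2}(\|Z\|+|Z|_0)\big).
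\]
On $\operatorname{supp}\zeta$ we have $\av{Z_i}=\mu_i/a_i+O(\nu\|Z(\xi,\cdot)\|_{L^2})$. Hence $\|\zeta\av\varphi\|+|\av\varphi|_0$ obeys the same bound. Insert this and \eqref{fluct} into \eqref{en} with $j=0$, and absorb the small terms.
\end{proof}

Bounds that are uniform in $y$ will come from an ordinary differential equation which is singular at the cusp.

\begin{lemma}\label{lem:ode}
Let $2\le i\le m-2$, and let $d^\sharp,e^\sharp$ be sufficiently small in $H^i(0,\ell)$. Then
\[
\|z\|_{H^i}\le C\|(d+d^\sharp)z'+(d'+e^\sharp)z\|_{H^i}\qquad\text{for all }z\in H^{i+1}(0,\ell).
\]
\end{lemma}

\begin{proof}
Let $f$ be the function on the right. For $j\le i$, the $L^2$ norm of $(d+d^\sharp)z^{(j+1)}+(j+1)d'z^{(j)}$ is at most
\[
\|f\|_{H^j}+C\sum_{n<j}\|z^{(n)}\|_{L^2}+C\|(d^\sharp,e^\sharp)\|_{H^i}\|z\|_{H^i}.
\]
Multiply that expression by $2G_jz^{(j)}$ and integrate. The boundary terms are nonnegative, since $d(0)<0<d(\ell)$. The interior coefficient is close to $(2j+1)G_j(d'-\lambda d)>0$. Induction on $j$ and absorption finish the proof.
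\end{proof}

\subsection{Solvability}
We now prove part (2) of Proposition \ref{prop:lin}. Uniqueness follows from Lemma \ref{lem:L2}. In Steps 1--3 we assume that all $\xi$-derivatives of $f$ and of the even extension of $K$ are bounded.

\emph{Step 1. The Galerkin problem.} Let $N<\infty$. In this step constants may depend on $N$, $\eps$ and $K$. We claim that
\begin{equation}\label{gal}
\Pi_N\cL Z=\Pi_Nf,\qquad Z_3(0,\cdot)=0,\qquad \av{Z_2(0,\cdot)}=g
\end{equation}
has a solution $Z\in H^{m+2}((0,\ell);\operatorname{Ran}\Pi_N)$.

Consider first the ordinary differential operator $\mathcal P=\Pi_N\cL+\Lambda_1\zeta^2$ with the condition $Z_2(0,\cdot)=0$ and no condition at $\xi=\ell$. The constant $\Lambda_1$ is chosen large enough to absorb the term $C\|\zeta EW\|^2$ in \eqref{en0} for all $j\le m+2$. At $\xi=0$ we have $a_1,a_3<0<a_2$, so the boundary condition is maximal and strictly positive. By \eqref{en0},
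\[
\|Z\|+|Z|_0\le C\|(\mathcal P+\Lambda)Z\|\qquad(\Lambda\ge0).
\]
The matrix $\Pi_NK\Pi_N$ is invertible near $\operatorname{supp}\zeta$, and in particular at $\xi=0$. For $\Lambda\le\Lambda_*$, the equation therefore bounds $|\p_\xi^jZ|_0$ by $C(\Lambda_*)\|(\mathcal P+\Lambda)Z\|_{H^j}$. Differentiating $j$ times replaces $\cL$ by $\cL_j+jK^\sharp_\xi$, up to terms with fewer than $j$ derivatives of $Z$. As $|K^\sharp_\xi|\le C\nu$, induction on $j$ in \eqref{en0} gives the hypothesis of Lemma \ref{lem:solv} at order $m+2$. The smallness required of $\nu$ depends only on $m$ and the background flow.

Hence $Z\mapsto(\mathcal PZ,Z_2(0,\cdot))$ is an isomorphism
\[
\{Z\in H^{m+2}:\ \Pi_NKZ_\xi\in H^{m+2}\}\longrightarrow H^{m+2}\times\mathbb R^{N+1}.
\]
On this domain $Z\mapsto\zeta^2Z$ is bounded into $H^{m+3}$, so it is compact into $H^{m+2}$. Problem \eqref{gal} also has $N+1$ scalar boundary conditions. It therefore defines a compact perturbation of this isomorphism, which has index zero. It is injective by Lemma \ref{lem:L2}, and the claim follows.

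Near $\xi=0$ the equation reads $\Pi_NKZ_\xi+\eps^{-1}EZ_y=0$. This is a regular system, and it is invariant under $Z(\xi)\mapsto\mathsf IZ(-\xi)$. The even extension of $Z$ is a continuous solution of it, hence smooth near $\xi=0$. Thus $Z$ is even.

\emph{Step 2. Derivatives in $\xi$.} Let $N\le\infty$ and $n\le m+1$. Let $Z\in\cH_N$ solve \eqref{gal}, with even extension in $L^2_yH^{n+1}_\xi$. For $j\le n$, the derivative $Z^{(j)}=\p_\xi^jZ$ lies in $\cH_N$ and satisfies $\Pi_N\cL_jZ^{(j)}=\Pi_Nf^j$, where
\[
f^j=\p_\xi^jf-\sum_{i<j}\binom{j+1}i\bar K^{(j+1-i)}Z^{(i)}-[\p_\xi^j,K^\sharp]Z_\xi .
\]
By parity, $Z^{(j)}$ satisfies one of the two conditions in Lemma \ref{lem:ell}. Put $e_j=\|f^j\|+\|Z^{(j)}\|$. For $j\ge1$, that lemma applied to $Z^{(j-1)}$ and $Z^{(j)}$, together with \eqref{trace}, gives
\[
\|\zeta Z^{(j)}\|\le Ce_{j-1},\qquad |Z^{(j)}|_0^2\le Ce_{j-1}e_j .
\]
Then \eqref{en} yields $e_j\le C(\|f^j\|+e_{j-1})$. Starting from Lemma \ref{lem:L2}, we obtain
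\begin{equation}\label{high}
\|Z\|_{L^2_yH^n_\xi}\le C\Big(\|f\|_{L^2_yH^n_\xi}+|g|+\sum_{j\le n}\|[\p_\xi^j,K^\sharp]Z_\xi\|\Big).
\end{equation}
For $n\ge1$ the sum is at most $C\nu\|Z^{(n)}\|+C_K\|Z\|_{L^2_yH^{n-1}_\xi}$, where $C_K$ depends on higher derivatives of $K$ but not on $N$. By induction on $n$, the solutions from Step 1 are bounded in $L^2_yH^{m+1}_\xi$. By the equation, $EZ_y$ is bounded in $L^2$. A weak limit $Z\in\cH$ solves \eqref{gal} with $N=\infty$, and its even extension lies in $L^2_yH^{m+1}_\xi$.

\emph{Step 3. The bound in $\|\cdot\|_*$.} Subtract the second equation from the first. Since $K_{12}=0$, $K_{13}=K_{23}$ and $a_2'=0$,
\[
(K_{11}+K_{22})\p_\xi Z_1+d'Z_1=f_1-f_2+K_{22}\,\p_\xi(Z_1+Z_2).
\]
Lemma \ref{lem:ode}, applied for almost every $y$, and the embedding $H^1(0,1)\subset L^\infty(0,1)$ give
\begin{align*}
\|Z\|_{L^\infty_yH^{m-2}_\xi}&\le C\big(\|f\|_*+\|EZ\|_{L^\infty_yH^{m-1}_\xi}\big)\\
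&\le C\big(\|f\|_*+\|Z\|_{L^2_yH^{m-1}_\xi}+\|EZ_y\|_{L^2_yH^{m-1}_\xi}\big).
\end{align*}
Here $EZ_y=\eps(f-KZ_\xi-\bar K'Z)$, so $\|Z\|_*$ is finite. Combining this bound with \eqref{moser} and with \eqref{high} for $n=m$, we find
\[
\|Z\|_*\le C\big(\|f\|_*+|g|+\nu\|Z\|_*\big).
\]
The last term is absorbed.

\emph{Step 4. General coefficients.} Extend $K^\sharp$ evenly and $f$ by zero across $\xi=0$. Extend both across $\xi=\pm\ell$ by a Sobolev extension operator, and mollify in $\xi$ with an even kernel. The resulting matrices are $C\nu$-admissible, and the sources are bounded by $C\|f\|_*$ in $\|\cdot\|_*$. Both converge in $L^2_yH^m_\xi$. After decreasing $\nu$, Steps 1--3 apply with uniform bounds, and a weak limit is the required solution. \qed

\section{The nonlinear nozzle problem}\label{sec4}

We prove Theorem \ref{T1}, taking $m=2k+6$.

\subsection{The iteration scheme}
Let $\mathcal S$ be the set of pairs $(Z,\sigma)$ with $Z$ even and
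\[
\|Z\|_*\le C_1(\eps+\delta),\qquad \|\sigma\|_*\le\|1\|_*+1 .
\]
By weak compactness, $\mathcal S$ is complete for the distance induced by
\[
[Z,\sigma]=\|Z\|+|Z|_0+\eps^{1/2}\|\sigma\|.
\]
Given $(\tilde Z,\tilde\sigma)\in\mathcal S$, let $\tilde\omega$ be the corresponding parameter vector. Define $(Z,\sigma)$, with $Z\in\cH$ even, by
\begin{equation}\label{iter}
\begin{cases}
K(\xi,\tilde Z,\tilde\omega)Z_\xi+\eps^{-1}EZ_y+\bar K_\xi Z=\bar K_\xi\tilde Z-b(\xi,\tilde Z,\tilde\omega),\\
\av{Z_2(0,\cdot)}=g(\tilde Z),\qquad \sigma=\int_0^yw(\xi,\tilde Z,\tilde\omega)\,dy.
\end{cases}
\end{equation}
For $\xi\le\xi_0$ the source vanishes, and replacing $\tilde Z$ by $\mathsf I\tilde Z$ changes $K$ into $\mathsf IK\mathsf I$. Hence the coefficient matrix is $\nu$-admissible for small $\eps+\delta$, and Proposition \ref{prop:lin} applies. By Lemma \ref{lem:lin},
\[
\|Z\|_*\le C\big(\|\tilde Z\|_*^2+\eps+\delta\big),\qquad \|\sigma\|_*\le\|1\|_*+C\big(\|\tilde Z\|_*+\eps+\delta\big).
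\]
We fix $C_1$ large and then take $\eps_*$ small, so that $(Z,\sigma)\in\mathcal S$.

Let $\Delta$ denote the difference between two inputs, or between their outputs. Subtract the two systems \eqref{iter}. By part (1) of Proposition \ref{prop:lin}, Lemma \ref{lem:lin} and the bound $\|Z_\xi\|_{L^\infty}\le C(\eps+\delta)$,
\begin{equation}\label{contr}
\begin{split}
\|\Delta Z\|+|\Delta Z|_0&\le C(\eps+\delta)\big(\|\Delta\tilde Z\|+|\Delta\tilde Z|_0\big)+C\eps\|\Delta\tilde\sigma\|,\\
\|\Delta\sigma\|&\le C\|\Delta\tilde Z\|+C\eps\|\Delta\tilde\sigma\|.
\end{split}
\end{equation}
Thus $[\Delta Z,\Delta\sigma]\le C(\eps^{1/2}+\delta)[\Delta\tilde Z,\Delta\tilde\sigma]$, and the map is a contraction. Its fixed point solves \eqref{NL} and \eqref{BC}, with $\sigma=\int_0^yw\,dy$.

\subsection{Regularity across the streamlines}
We show by induction that
\begin{equation}\label{reg}
\p_y^i(Z,\sigma)\in L^\infty_yH_\xi^{m-2-2i},\qquad 0\le i\le k+1 .
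\end{equation}
These bounds may depend on derivatives of $S_0,B_0$. The case $i=0$ is known. Suppose that \eqref{reg} holds up to some $i\le k$. The equations \eqref{NL} and $\sigma_y=w$ give
\[
\p_y^{i+1}(EZ,\sigma)\in L^\infty_yH_\xi^{m-3-2i}.
\]
It remains to treat $Z_1$. The difference of the first two rows of \eqref{NL} has the form
\[
\mathcal F(\xi,Z_1,\p_\xi Z_1,Y)=0,\qquad Y=(EZ,\,EZ_\xi,\,\omega),
\]
with $\mathcal F$ smooth. At the zero state, its derivatives with respect to $\p_\xi Z_1$ and $Z_1$ are $d$ and $d_\xi$. The arguments $Z_1,\p_\xi Z_1,Y$ are $O(\eps+\delta)$ in $L^\infty_yH^{m-3}_\xi$.

Apply $\p_y^i$ to this equation and take a difference quotient in $y$, using the mean value formula when $i=0$. The difference quotient $z$ of $\p_y^iZ_1$ satisfies
\[
(d+d^\sharp)z_\xi+(d_\xi+e^\sharp)z=f,
\]
where $d^\sharp,e^\sharp$ are $O(\eps+\delta)$ in $L^\infty_yH^{m-3}_\xi$. The source is controlled by at most $i$ derivatives in $y$ of $(Z_1,\p_\xi Z_1)$ and at most $i+1$ of $Y$. It is therefore bounded in $L^\infty_yH^{m-4-2i}_\xi$, uniformly in the step size. Since $m-4-2i\ge2$, Lemma \ref{lem:ode} gives the same bound for $z$. This proves \eqref{reg}. In particular $(Z,\sigma)\in W^{k+1,\infty}(Q)\subset C^k(\overline Q)$.

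\subsection{Return to the physical variables}
Define $t$ by \eqref{tsig}. In deriving \eqref{NL} we used $v=\eps R\sigma_x$, and this must now be recovered. Put $\chi=\eps\sigma_x-v/R$, so that $t_x=T+R'\chi$. By the definition of $w$,
\[
(Rw)_x=\frac FH\Big(\sin\theta\,t_x-\frac{\varpi_x}{H^2\cos\theta}\Big).
\]
The second row of \eqref{NL} therefore reads $-Rw_x+\eps^{-1}v_y+FH^{-1}R'\sin\theta\,\chi=0$. Since $\sigma_y=w$, this is
\[
\chi_y=\frac{\eps FR'\sin\theta}{RH}\,\chi .
\]
As $\chi(x,0)=0$, we conclude that $\chi=0$. Hence \eqref{subs} and \eqref{lag} hold. Moreover $\sigma_x(x,1)=0$, so $\sigma(x,1)=\sigma(0,1)=1$ by \eqref{BC}.

The map $(x,y)\mapsto(x_1,x_2)=(x,\eps(f_0+R\sigma))$ satisfies
\[
\p_xx_2=t,\qquad \p_yx_2=\frac{\eps F}{H\cos\theta}>0 .
\]
It is thus a $C^{k+1}$ diffeomorphism onto $\overline{N_\eps}$, and $y$ is the normalized flux of $\bh=H\tau$. With $\bu=q\tau$, Lemma \ref{lem:sym} gives a $C^k$ solution of Problem \ref{P1}. The bound on $\|Z\|_*$ gives $\mathfrak d\le C(\eps+\delta)$.

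\subsection{Uniqueness and the transition curves}
By Section \ref{sec2}, a $C^1$ solution with $\mathfrak d\le\delta_*$ yields a $C^1$ solution $(\hat Z,\hat\sigma)$ of \eqref{tsig}, \eqref{NL} and \eqref{BC}. It satisfies $0\le\hat\sigma\le1$ and $|\hat Z|+|\hat Z_\xi|\le C(\delta_*+\eps)$. Subtract its equation from that of the fixed point, and keep the matrix of the fixed point in the principal part. We obtain \eqref{contr} without tildes and with $\eps+\delta+\delta_*$ in place of $\eps+\delta$. For small $\delta_*$ the difference vanishes. This proves (1).

Along each streamline, $M^2-\bar M^2$ and $A^2-\bar A^2$ are $O(\eps+\delta)$ in $C^1([0,L])$. Each of $\bar M^2+\bar A^2-1$, $\bar A^2-1$ and $\bar M^2-1$ has exactly one zero, which is simple and interior. The implicit function theorem gives (2).

Finally, let $S$ and $B$ be constant. Then $dp=-\rho q\,dq$ and $d\log(\rho q)=(1-M^2)\,d\log q$. With $H=\kappa\rho q$, the equation $\beta D\theta+D^\perp P=0$ becomes
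\[
(A^2-1)D\theta+(1-M^2-A^2)D^\perp\log q+D^\perp\log\kappa=0 .
\]
On the cusp curve this is \eqref{kappa}. On a wall, $D\theta$ is the curvature of the wall. If $f_i''(x_c)\ne0$, then by (2) this curvature is nonzero at the corresponding end of the cusp curve, provided $\eps_*$ is small. This proves (3), and Theorem \ref{T1} follows. \qed

\section{The rotating wind}\label{sec5}

In this section a prime denotes $\p_r$, and $\|\cdot\|_m$ is the norm of $H^m(\mathcal D)$.

\subsection{The linearized system}
Let $\eta>0$ be a small constant, fixed below. We parametrize $V=(p,\varpi,\tau,S,B)$ by $Z=(Z_1,Z_2,z,Z_4,Z_5)$, where $z\perp\be$:
\begin{gather*}
p=\bar p+r^{-2}Z_1,\qquad \varpi=(1+r^2|z|^2)(\bar\varpi+r^{-2}Z_2),\qquad \tau=\frac{\be+rz}{|\be+rz|},\\
S=\bar S+\eta rZ_4,\qquad B=\bar B+\eta rZ_5 .
\end{gather*}
We identify $(Z_1,z)$ with $Z_1\be+z\in\mathbb R^3$. Then $Z$ takes values in $\mathbb R^6$, and $V=\Psi(x,Z)$ with $\Psi$ smooth. Since $(\bh\cdot\be)^2/2=\bar\varpi+r^{-2}Z_2$, the data of Problem \ref{P2} prescribe exactly $(Z_2,Z_4,Z_5)$ on $r=r_0$. Let $Z^0$ be the extension of these values which is independent of $r$ and whose other components vanish. Then $\|Z^0\|_{m+1}\le C\delta$.

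Multiply the two transport equations in \eqref{sym} by $\eta^{-2}r^{-3}$. At a covector $n$, the principal symbol of the system is symmetric on the space of variations $\dot V$ with $\dot\tau\perp\tau$. Its quadratic form is
\[
(\tau\cdot n)\big(\alpha\dot p^2+H^{-2}\dot\varpi^2+\beta|\dot\tau|^2+\eta^{-2}r^{-3}(\dot S^2+\dot B^2)\big)+2(\dot p+\dot\varpi)\,\dot\tau\cdot n .
\]
For small $Z$, the map $\p_Z\Psi$ is an isomorphism onto this space. Multiplication by $r^2(\p_Z\Psi)^\top$ therefore gives an equivalent system
\begin{equation}\label{NLw}
\sum_{i=1}^3K^i(x,Z,\Omega)\p_{x_i}Z+b(x,Z,\Omega)=0,\qquad b(x,0,0)=0,
\end{equation}
with smooth coefficients and symmetric $K^i$.

\begin{lemma}\label{lem:linw}
The linearization of \eqref{NLw} at $Z=0$, $\Omega=0$ is
\[
\cL_0Z=\p_r(\bar KZ)+\mathcal EZ+\eta\,\mathcal C(r)Z,
\]
where $\mathcal C(r)Z$ is a combination of $Z_4,Z_5$ in the first row, independent of $\eta$, and
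\begin{gather*}
\mathcal EZ=\big(\dv_{\mathbb S^2}z,\ \dv_{\mathbb S^2}z,\ \nabla_{\mathbb S^2}(Z_1+Z_2),\ 0,\ 0\big),\\
\bar K=\diag\Big(\frac1J\Big(\frac{\bar q}{\bar c^2}-\frac1{\bar q}\Big),\ \frac{r^2}{F^2},\ \Big(\frac{J^2}{\bar\rho}-F^2\Big)I,\ r,\ r\Big).
\end{gather*}
The matrix $\bar K'$ is positive definite on $[r_0,r_1]$.
\end{lemma}

\begin{proof}
Put $v=\dot\tau=rz$, so that $\dv v=\dv_{\mathbb S^2}z$. When $S$ and $B$ are held fixed, \eqref{logm} shows that the first two equations of \eqref{sym} linearize to
\[
\p_r(\bar\alpha\dot p)+\dv v,\qquad \p_r(\bar H^{-2}\dot\varpi)+\dv v .
\]
The dependence of $\alpha$ and $q$ on $(S,B)$ adds the term $\eta\,\mathcal CZ$. The third equation linearizes to
\[
\bar\beta(\p_rv+v/r)-(\bar P'+\bar\rho\Phi')v+r^{-1}\nabla_{\mathbb S^2}\dot P .
\]
The radial momentum equation gives $(r^2\bar\beta)'=-r^2(\bar P'+\bar\rho\Phi')$. So the last expression equals
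\[
r^{-3}\big(\p_r(r^4\bar\beta z)+\nabla_{\mathbb S^2}(Z_1+Z_2)\big).
\]
At $Z=0$ we have $r^2(\p_Z\Psi)^\top=\diag(1,1,r^3I,\eta r^3,\eta r^3)$, and the formula for $\cL_0$ follows from \eqref{parker}. Finally, $\bar q'>0$ implies $\bar\rho'<0$ and $\bar c'<0$. Hence every entry of $\bar K$ has a positive derivative.
\end{proof}

We fix $\eta$ so small that the symmetric part of $\frac12\bar K'+\eta\,\mathcal C$ is positive definite.

\begin{proposition}\label{prop:w}
There are $\nu,C>0$ with the following property. Let $\cL=\cL_0+\sum K^{\sharp i}\p_{x_i}$, with $K^{\sharp i}$ symmetric and $\|K^\sharp\|_m\le\nu$. Consider the boundary condition
\begin{equation}\label{BCw}
Z_2=Z_4=Z_5=0\quad\text{on }r=r_0 .
\end{equation}
Every $Z\in H^1$ satisfying \eqref{BCw} obeys $\|Z\|_0\le C\|\cL Z\|_0$. For every $f\in H^m$, the problem $\cL Z=f$ with \eqref{BCw} has a solution with $\|Z\|_m\le C\|f\|_m$.
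\end{proposition}

\begin{proof}
Let $|W|_j$ be the sum of the $L^2$ norms on $r=r_0$ of all derivatives of $W$ of order at most $j$. Let $K^r=\bar K+O(\nu)$ be the coefficient of $\p_r$ in $\cL$. By \eqref{threew}, $K^r>0$ on $r=r_1$. On $r=r_0$ it has three negative and three positive eigenvalues, and it is negative definite on the three-dimensional space \eqref{BCw}. So the boundary is noncharacteristic, and the boundary condition is maximal and strictly positive.

The operator $\mathcal E$ is skew-symmetric on $L^2(\mathbb S^2)$, and $\|K^\sharp\|_{C^1}\le C\nu$. Integrate against $W$, using the product measure on $(r_0,r_1)\times\mathbb S^2$. For $j\ge0$ and $\Lambda\ge0$ this gives
\begin{equation}\label{enw}
c_0\|W\|_0^2-\int_{\mathbb S^2}W\cdot K^rW\big|_{r=r_0}\le C\|(\cL+\Lambda+j\bar K')W\|_0^2,
\end{equation}
with $c_0>0$ and $C$ independent of $\Lambda$. The $L^2$ estimate follows.

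Let $\mathcal O=(\mathcal O_1,\mathcal O_2,\mathcal O_3)$ be the generators of rotations, acting on $x$ and on the vector $Z_1\be+z$. They have scalar principal parts, commute with $\p_r$ and $\cL_0$, and preserve \eqref{BCw}. Let $Z\in H^{m+1}$ satisfy \eqref{BCw}, and put $f=(\cL+\Lambda)Z$. For $j+|I|\le m$, the standard commutator estimate gives
\begin{equation}\label{comw}
\|(\cL+\Lambda+j\bar K')\p_r^j\mathcal O^IZ\|_0\le C\Big(\|f\|_m+\sum_{i<j}\|\p_r^i\mathcal O^IZ\|_0+\nu\|Z\|_m\Big).
\end{equation}
With $j=0$, \eqref{enw} and \eqref{comw} yield
\[
\sum_{|I|\le m}\big(\|\mathcal O^IZ\|_0+|\mathcal O^IZ|_0\big)\le C(\|f\|_m+\nu\|Z\|_m).
\]

Near $r=r_0$ we can solve for the radial derivative:
\[
\p_rZ=\bar K^{-1}\Big(f-\Lambda Z-\mathcal EZ-(\bar K'+\eta\,\mathcal C)Z-\sum K^{\sharp i}\p_{x_i}Z\Big).
\]
The trace theorem gives $|f|_{m-1}\le C\|f\|_m$. It also gives $|K^{\sharp i}\p_{x_i}Z|_{m-1}\le C\nu|Z|_m$, because $H^{m-n-1/2}\cdot H^n\subset L^2$ on $\mathbb S^2$ for $0\le n\le m-1$. Induction on the number of radial derivatives therefore gives
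\[
|Z|_m\le C\big(\|f\|_m+\nu\|Z\|_m+\nu|Z|_m+\Lambda|Z|_{m-1}\big).
\]
This controls the boundary term in \eqref{enw} for every $W=\p_r^j\mathcal O^IZ$. By induction on $j$ in \eqref{comw}, and for $\nu$ small independently of $\Lambda$,
\begin{equation}\label{apw}
\|Z\|_m\le C\big(\|f\|_m+\Lambda|Z|_{m-1}\big).
\end{equation}

For bounded $\Lambda$, the last term is removed by the inequality $|Z|_{m-1}^2\le C\|Z\|_m\|Z\|_{m-1}$, interpolation and the $L^2$ estimate. When $K^\sharp$ is smooth, Lemma \ref{lem:solv} thus gives a solution. By the density shown in its proof, this solution satisfies \eqref{apw} with $\Lambda=0$. For general $K^\sharp$, approximate in $H^m$ and pass to a weak limit.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Given $\tilde Z$ with $\|\tilde Z\|_m\le C_1\delta$, put $K^{\sharp i}=K^i(x,\tilde Z,\Omega)-K^i(x,0,0)$. Let $Z$ be the solution of
\[
\cL Z=\p_Zb(x,0,0)\tilde Z-b(x,\tilde Z,\Omega)
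\]
for which $Z-Z^0$ satisfies \eqref{BCw}. Proposition \ref{prop:w}, applied to $Z-Z^0$, gives
\[
\|Z\|_m\le C(\delta+\|\tilde Z\|_m^2).
\]
So the ball is mapped into itself if $C_1$ is large and $\eps_*$ is small. Since $H^m\subset C^1$, the $L^2$ estimate gives $\|\Delta Z\|_0\le C\delta\|\Delta\tilde Z\|_0$ for differences. The ball is closed in $L^2$, so there is a fixed point. It solves \eqref{NLw}, and hence Problem \ref{P2}.

Any other solution that is $\delta_*$-close to the Parker wind in $C^1$ has aligned fields by Lemma \ref{lem:sym}, so it also solves \eqref{NLw}. Use the operator $\cL$ of the fixed point. The difference satisfies \eqref{BCw} and $\|\cL\Delta Z\|_0\le C(\delta+\delta_*)\|\Delta Z\|_0$, and therefore vanishes. This proves (1).

The functions $\bar M$ and $\bar A$ have positive radial derivatives, and $M,A$ are close to them in $C^1$. Hence $M$ and $A$ increase strictly along rays and along streamlines. With \eqref{threew} and the implicit function theorem, this gives (2).

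The field $\mathbf k$ generates rotations about $\be_3$. It satisfies $\mathbf k\cdot\nabla\Phi=0$ and $2\mathbf k\cdot(\bOm\times\bu)=\Omega\,\bu\cdot\nabla|\mathbf k|^2$. The momentum equation thus gives
\[
\dv\big(\rho(\bu\cdot\mathbf k+\Omega|\mathbf k|^2)\bu-(\bh\cdot\mathbf k)\bh+P\mathbf k\big)=0 .
\]
As $\mathbf k\cdot\be=0$, the flux $\mathcal T$ is independent of $r$. We evaluate it on the Alfv\'en sphere of the Parker wind:
\[
\mathcal T=\int_{|x|=r_A}\beta\,(\tau\cdot\mathbf k)(\tau\cdot\be)+\Omega\int_{|x|=r_A}|\mathbf k|^2\rho\,\bu\cdot\be .
\]
On this sphere both $\beta$ and $\tau\cdot\mathbf k$ are $O(\delta)$, so the first integral is $O(\delta^2)$. In the second, $\rho\bu\cdot\be=Jr_A^{-2}+O(\delta)$ and the mean of $|\mathbf k|^2$ is $\frac23r_A^2$. This proves (3). \qed

\begin{remark}\label{rem:parker}
We recall why Parker's transonic solution satisfies our hypotheses when $1<\gamma<3/2$. Put $s=r\bar q'/\bar q$ and $\vartheta=\mathfrak g/(r\bar c^2)$. The radial equations are
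\[
(\bar M^2-1)s=2-\vartheta,\qquad r\vartheta'/\vartheta=(\gamma-1)s-(3-2\gamma).
\]
The sonic point $\bar M=1$, $\vartheta=2$ is a saddle. The slopes of its separatrices solve
\[
(\gamma+1)s^2+4(\gamma-1)s=2(3-2\gamma),
\]
which has one positive root. On that separatrix $\vartheta$ crosses the value $2$ downward. At a first zero of $s$ on either side, $\vartheta$ would return to $2$ with $\vartheta'<0$, which is impossible. Hence $s>0$ and $\bar M$ is increasing. Bernoulli's law then shows that the solution exists for all $r>0$. We have $\bar\rho\to\infty$ and $\bar M\to0$ as $r\to0$, while $\bar\rho\to0$ as $r\to\infty$. Since $\bar A^2=J^2/(F^2\bar\rho)$, condition \eqref{threew} holds for any $F>0$ once $r_0$ is small and $r_1$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDX} M. Bae, B. Duan and C. Xie, \emph{Classical solutions to a mixed-type PDE with a Keldysh-type degeneracy and accelerating transonic solutions to the Euler--Poisson system}, arXiv:2505.16354.

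\bibitem{Beskin} V. S. Beskin, \emph{Grad--Shafranov approach to axisymmetric stationary flows in astrophysics}, arXiv:astro-ph/0409076.

\bibitem{Bog97} S. V. Bogovalov, \emph{Boundary conditions and critical surfaces in astrophysical MHD winds}, Astron. Astrophys. 323 (1997), 634--643.

\bibitem{Bog99} S. V. Bogovalov, \emph{On the physics of cold MHD winds from oblique rotators}, Astron. Astrophys. 349 (1999), 1017--1026.

\bibitem{Chu} C. K. Chu, \emph{Magnetohydrodynamic nozzle flow with three transitions}, Phys. Fluids 5 (1962), 550--559.

\bibitem{FX} B. Fang and Z. Xin, \emph{On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure}, Comm. Pure Appl. Math. 74 (2021), 1493--1544.

\bibitem{Fr} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.

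\bibitem{Grad} H. Grad, \emph{Reducible problems in magneto-fluid dynamic steady flows}, Rev. Modern Phys. 32 (1960), 830--847.

\bibitem{HO} M. Heinemann and S. Olbert, \emph{Axisymmetric ideal MHD stellar wind flow}, J. Geophys. Res. 83 (1978), 2457--2460.

\bibitem{KG} R. Keppens and J. P. Goedbloed, \emph{Numerical simulations of stellar winds: polytropic models}, Astron. Astrophys. 343 (1999), 251--260.

\bibitem{Kuzmin} A. G. Kuz'min, \emph{Boundary Value Problems for Transonic Flow}, Wiley, 2002.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. 13 (1960), 427--455.

\bibitem{Mestel} L. Mestel, \emph{Magnetic braking by a stellar wind, I}, Mon. Not. R. Astron. Soc. 138 (1968), 359--391.

\bibitem{Parker} E. N. Parker, \emph{Dynamics of the interplanetary gas and magnetic fields}, Astrophys. J. 128 (1958), 664--676.

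\bibitem{Rauch} J. Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc. 291 (1985), 167--187.

\bibitem{Sakurai} T. Sakurai, \emph{Magnetic stellar winds: a 2-D generalization of the Weber--Davis model}, Astron. Astrophys. 152 (1985), 121--129.

\bibitem{Serre} D. Serre, \emph{\'Ecoulements de fluides parfaits en deux variables ind\'ependantes de type espace. R\'eflexion d'un choc plan par un di\`edre compressif}, Arch. Rational Mech. Anal. 132 (1995), 15--36.

\bibitem{Tar} D. S. Tartakoff, \emph{Regularity of solutions to boundary value problems for first order systems}, Indiana Univ. Math. J. 21 (1972), 1113--1129.

\bibitem{WangXin} C. Wang and Z. Xin, \emph{Smooth transonic flows of Meyer type in de Laval nozzles}, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.

\bibitem{WD} E. J. Weber and L. Davis, Jr., \emph{The angular momentum of the solar wind}, Astrophys. J. 148 (1967), 217--227.

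\bibitem{WX1} S. Weng and Z. Xin, \emph{Smooth transonic flows with nonzero vorticity to a quasi two dimensional steady Euler flow model}, arXiv:2309.07468.

\bibitem{WX2} S. Weng and Z. Xin, \emph{Some three dimensional smooth transonic flows for the steady Euler equations with an external force}, arXiv:2404.18110.

\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, \emph{On some smooth symmetric transonic flows with nonzero angular velocity and vorticity}, arXiv:2101.00450.

\bibitem{WY} S. Weng and W. Yang, \emph{Steady super-Alfv\'enic MHD shocks with aligned fields in two-dimensional almost flat nozzles}, arXiv:2510.25374.

\end{thebibliography}

\end{document}
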